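\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Tri}{\triangle}
\newcommand{\Sq}{\square}
\newcommand{\eps}{\varepsilon}

\title{Orienting Unrooted Phylogenetic Networks as Reticulation-Visible, Temporal, Tree-Sibling, or Galled Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a class $\C$ of rooted phylogenetic networks, \textsc{$\C$-Orientation} asks whether a given unrooted binary network can be rooted and directed so that it belongs to $\C$. The problem is known to be NP-hard for tree-based, orchard, tree-child, and shortcut-free networks. Schestag and Zeh recently listed reticulation-visible, temporal, tree-sibling, and galled networks as open cases. In this paper, we settle all four. The first three are NP-complete, even if the input is planar. We derive this from a criterion that reduces hardness for a class to properties of one short cycle and one small gadget. The criterion also gives NP-completeness on planar inputs for normal, stack-free, valid, nearly stable, genetically stable, tree-child, temporal tree-child, and temporal tree-sibling networks. Galled networks behave differently. We characterize the unrooted networks that have a galled orientation and show that such an orientation can be found in linear time.
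\end{abstract}

\section{Introduction}

Phylogenetic networks describe evolutionary histories in which lineages can merge as well as split. A rooted network is a directed acyclic graph whose arcs point forward in time, and its vertices of in-degree two, called \emph{reticulations}, stand for events such as hybridization. Many reconstruction methods return only an undirected graph. To read such an unrooted network as a history, one has to place a root and direct the edges.

If any rooted network is acceptable, this task is solvable in polynomial time for binary networks~\cite{janssen}. Usually, however, the result should belong to a class that is biologically plausible or algorithmically convenient (see~\cite{kong} for a survey). For example, a network is temporal if its vertices can be dated so that hybridizing lineages coexist, and it is reticulation-visible if each reticulation separates some leaf from the root. Huber et al.~\cite{huber} introduced the resulting problem, \textsc{$\C$-Orientation}. They showed that it is fixed-parameter tractable in the level for tree-child, stack-free, tree-based, reticulation-visible, valid, and orchard networks, and that it is NP-hard for tree-based networks.

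Further hardness results have been obtained one class at a time: for orchard networks by Dempsey et al.~\cite{dempsey}, for tree-child networks by van Iersel et al.~\cite{ijlz}, and for shortcut-free networks by D\"ocker and Linz~\cite{dl26}. Related problems for several other classes are NP-hard if vertices of degree five are allowed~\cite{dl24}, but these results do not cover binary networks. Hardness for one class does not automatically carry over to a larger or a smaller one. Schestag and Zeh~\cite[Section 6]{sz}, who gave faster parameterized algorithms for seven classes, point out that NP-hardness remains open for reticulation-visible, temporal, tree-sibling, and galled networks.

In the first part of the paper, we prove NP-completeness for the first three of these classes and for eight more, in each case on planar inputs. Together with~\cite{dempsey,huber}, this determines the complexity for every class considered in~\cite{huber} or~\cite{sz}. Among the eleven classes, we know of an earlier hardness proof on binary networks only for tree-child networks, and that proof does not address planarity. Our reduction has two stages. We first show that it is NP-hard to extend a partial orientation of a planar network to a rooted network, with no class constraint at all. We then simulate the undirected edges with a gadget that transmits either direction, and the directed edges with a gadget that transmits only one. Gadgets with these two roles were used for tree-child networks in~\cite{ijlz}, where the first is taken from~\cite{dl24}. We build the second gadget from the first in a uniform way, so that only a short local argument is needed for each class.

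In the second part, we turn to galled networks. An unrooted network is \emph{$1$-cuttable} if every cycle has a vertex incident with a cut-edge~\cite{ijlz}. We show that a network has a galled orientation precisely if it is $1$-cuttable and certain cut-edges agree on the location of the root. This yields a linear-time algorithm.

\section{Preliminaries}

This section fixes the terminology and collects a few facts about short cycles. All networks are binary. Leaves carry distinct labels, which play no role in our arguments.

\paragraph{Phylogenetic networks.} An \emph{unrooted network} is a simple connected graph whose vertices have degree 3 or degree 1. The latter are its \emph{leaves}. A \emph{rooted network} is an acyclic digraph without parallel arcs that has one \emph{root}, of in-degree 0 and out-degree 2, and in which every other vertex is a \emph{leaf} (in-degree 1, out-degree 0), a \emph{tree vertex} (in-degree 1, out-degree 2), or a \emph{reticulation} (in-degree 2, out-degree 1). An arc is a \emph{reticulation arc} if its head is a reticulation and a \emph{tree arc} otherwise. Two vertices with a common parent are \emph{siblings}.

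A \emph{cycle} of a rooted network is a cycle of its underlying graph. For each acyclic digraph under consideration, we fix a topological ordering, and the words \emph{first}, \emph{last}, and \emph{precedes} refer to it.

\paragraph{Classes of rooted networks.} A vertex is \emph{visible} if there is a leaf $\ell$ such that the vertex lies on every directed path from the root to $\ell$. A rooted network is
\begin{itemize}
\item \emph{tree-child} if every non-leaf vertex has a child that is not a reticulation;
\item \emph{normal} if it is tree-child and has no \emph{shortcut}, that is, no arc $(u,v)$ for which there is another directed path from $u$ to $v$;
\item \emph{tree-sibling} if every reticulation has a sibling that is not a reticulation;
\item \emph{stack-free} if no arc joins two reticulations;
\item \emph{valid}~\cite{murakami} if it is stack-free and deleting a reticulation arc and suppressing its ends never creates parallel arcs;
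\item \emph{reticulation-visible} if every reticulation is visible;
\item \emph{genetically stable}~\cite{gambette} if every reticulation is visible and has a visible parent;
\item \emph{nearly stable}~\cite{gambette} if every vertex is visible or has only visible parents;
\item \emph{temporal}~\cite{baroni} if it has a real vertex labeling $\theta$ such that $\theta(u)=\theta(v)$ for each reticulation arc $(u,v)$ and $\theta(u)<\theta(v)$ for each tree arc $(u,v)$; and
\item \emph{galled}~\cite{huson} if every reticulation lies on a cycle that contains no other reticulation.
\end{itemize}
Some authors require temporal networks to be tree-child. Our results cover both conventions. Membership in each of these classes can be tested in polynomial time. For temporal networks, one contracts the reticulation arcs and checks that the tree arcs form no directed cycle or loop.

We call an arc \emph{weak} if its tail has no other child, or its other child is a reticulation. In a tree-child network no weak arc enters a reticulation, and in a tree-sibling network no reticulation is entered by two weak arcs. The next lemma is well known.

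\begin{lemma}\label{l:classes}
A non-leaf vertex all of whose children are reticulations is not visible. Moreover, reticulation-visible networks are stack-free, genetically stable networks are tree-sibling, and temporal tree-child networks are normal.
\end{lemma}

\begin{proof}
Let $p$ be a visible non-leaf vertex, and let $v$ be the first vertex other than $p$ that cannot be reached from the root without visiting $p$. Then $p$ is the only parent of $v$, so $v$ is not a reticulation. This proves the first statement, and the first two inclusions follow. If $(u,v)$ is a shortcut in a temporal network, then $\theta(u)=\theta(v)$. The other path from $u$ to $v$ therefore consists of reticulation arcs, and the network is not tree-child.
\end{proof}

\begin{lemma}\label{l:cycles}
Let $Z$ be a cycle of a rooted network $N$ that avoids the root.
\begin{enumerate}[{\rm (i)}]
\item The number of reticulations on $Z$ equals the number of arcs that are not on $Z$ but have their head on $Z$.
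\item If $Z$ is a triangle and $N$ is stack-free, tree-sibling, or nearly stable, then $Z$ has exactly one reticulation.
\item If $Z$ is a triangle and $N$ is temporal, then $Z$ has exactly two reticulations.
\item If $Z$ is a $4$-cycle and $N$ is tree-child, or temporal and tree-sibling, then $Z$ has exactly one reticulation.
\end{enumerate}
\end{lemma}

\begin{proof}
Summing the in-degrees of the vertices of $Z$ gives (i). Note that the first vertex $\alpha$ of $Z$ is a tree vertex and the last vertex $\gamma$ is a reticulation.

Let $Z$ be a triangle with third vertex $\beta$. If $\beta$ is a reticulation, then $(\beta,\gamma)$ joins two reticulations, both arcs entering $\gamma$ are weak, and neither $\beta$ nor its parent $\alpha$ is visible by Lemma~\ref{l:classes}. This proves (ii). If $N$ is temporal, then $\theta(\alpha)=\theta(\gamma)=\theta(\beta)$, so $(\alpha,\beta)$ is a reticulation arc. This proves (iii).

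Now let $Z$ be a $4$-cycle with at least two reticulations. If $N$ is tree-child, then no two of them are adjacent, so they are the two children of $\alpha$, a contradiction. Suppose that $N$ is temporal and tree-sibling. If two vertices of $Z$ have both of their children on $Z$, then both arcs entering $\gamma$ are weak. Otherwise, $Z$ consists of two directed paths from $\alpha$ to $\gamma$. Either one of them is a single arc, or both have length two and one of them passes through a second reticulation. In both cases $\theta(\alpha)=\theta(\gamma)$. Hence all arcs of $Z$ are reticulation arcs, and again both arcs entering $\gamma$ are weak. This contradiction proves (iv).
\end{proof}

\paragraph{Orientations.} A rooted network is an \emph{orientation} of an unrooted network $U$ if it arises from $U$ by subdividing one edge with the root and directing all edges. For a class $\C$ of rooted networks, we study the following problem.

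\begin{center}
\fbox{\parbox{.93\textwidth}{
\textsc{$\C$-Orientation}\\
\textbf{Instance.} An unrooted network $U$.\\
\textbf{Question.} Does $U$ have an orientation in $\C$?}}
\end{center}

\section{Completing a partial orientation}\label{s:skeleton}

In this section, we establish the hardness of an auxiliary problem that involves no network class. A \emph{skeleton} is a planar unrooted network in which some edges have been directed and one leaf $\sigma$ has been distinguished. A \emph{completion} of a skeleton directs the remaining edges so that the result is acyclic, $\sigma$ is the only vertex without a parent, and every vertex of degree 3 has a child.

\begin{center}
\fbox{\parbox{.93\textwidth}{
\textsc{Skeleton Completion}\\
\textbf{Instance.} A skeleton $M$.\\
\textbf{Question.} Does $M$ have a completion?}}
\end{center}

A related problem, in which in-degree parities are prescribed, was shown to be NP-complete by Gravier et al.~\cite{gravier}. We reduce from the following problem, which is NP-complete by a theorem of de Berg and Khosravi~\cite{deberg}.

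\begin{center}
\fbox{\parbox{.93\textwidth}{
\textsc{Planar Monotone Rectilinear 3-SAT}\\
\textbf{Instance.} A CNF formula $\Phi$ in which each clause has at most three literals, either all positive or all negative, and a crossing-free drawing of $\Phi$ of the following kind. The variables $x_1,\ldots,x_n$ are disjoint segments of a horizontal line, in this order. Each positive clause is a horizontal segment above the line, and each negative clause is one below it. Vertical \emph{legs} join each clause to its variables.\\
\textbf{Question.} Is $\Phi$ satisfiable?}}
\end{center}

By repeating literals and drawing parallel legs, we may assume that every clause has exactly three legs. We number the legs of each clause from left to right and construct a skeleton $M_\Phi$ in two steps.

\begin{enumerate}
\item \textbf{Variable cycles.} Replace the segment of $x_i$ by a thin cycle $K_i$ that consists of an upper and a lower path, called \emph{routes}, from a left end $a_i$ to a right end $b_i$. On each route, the vertex following $a_i$ is a new vertex with a pendant leaf. Further to the right, each leg that meets the route ends in its own vertex, the \emph{foot} of the leg. Immediately to the right of the third foot of each clause $c$, add one more vertex $\tau_c$ to the route, the \emph{tap} of $c$. Finally, add the edges $\{b_{i-1},a_i\}$ for $1\le i\le n$, where $b_0=\sigma$ is a new leaf, and attach a leaf to $b_n$.
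\item \textbf{Clause gadgets.} Let $c$ be a clause with feet $f_1,f_2,f_3$. Its gadget has four vertices $d,y_1,y_2,y_3$. Add the undirected edges $\{y_1,y_2\}$, $\{y_2,y_3\}$, and $\{y_h,f_h\}$ for $h\in\{1,2,3\}$, and the arcs $(\tau_c,d)$, $(d,y_1)$, and $(d,y_3)$.
\end{enumerate}

To see that $M_\Phi$ is planar, place $y_h$ where leg $h$ meets the segment of $c$, and place $d$ just to the right of $y_3$. Draw $(\tau_c,d)$ next to the third leg, and draw $(d,y_1)$ along the side of the segment that faces away from the variables. The gadget then stays in an arbitrarily small neighborhood of the clause and its legs. All degrees are 1 or 3, so $M_\Phi$ is a skeleton.

\begin{theorem}\label{t:skeleton}
\textsc{Skeleton Completion} is NP-complete.
\end{theorem}

\begin{proof}
The problem is in NP, and $M_\Phi$ can be built in polynomial time. We show that $\Phi$ is satisfiable if and only if $M_\Phi$ has a completion. A \emph{spine} is a path from $\sigma$ to $b_n$ that uses the edges $\{b_{i-1},a_i\}$ and one route of each $K_i$. Spines correspond bijectively to truth assignments, where $x_i$ is false if the upper route is used and true otherwise. A foot lies on the spine precisely if its literal is false.

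Suppose that $\Phi$ has a satisfying assignment, and let $S$ be the corresponding spine. Direct $S$ from left to right. Direct every pendant edge other than that of $\sigma$ towards its leaf. On the unused route of $K_i$, direct the edge at $a_i$ away from $a_i$ and all other edges from right to left. In each clause gadget, direct $\{y_h,f_h\}$ towards $f_h$ if literal $h$ is true and towards $y_h$ otherwise. If the second literal is true, use the arcs $(y_1,y_2)$ and $(y_3,y_2)$. If it is false, then for $h\in\{1,3\}$ use $(y_2,y_h)$ if literal $h$ is true and $(y_h,y_2)$ otherwise.

Every degree-3 vertex now has a parent and a child. For $y_2$, this holds because the clause has a true literal. Each clause gadget is acyclic on its own. To obtain a topological ordering, list $S$ first. Then sweep from right to left and list the interior vertices of the unused routes as they are met. When the sweep passes a tap, whether it is on $S$ or not, list the gadget of its clause next. List the remaining leaves last. An arc that leaves a clause gadget enters a foot that is not on $S$ and lies to the left of the tap, so all arcs point forward. Thus we have a completion.

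For the converse, fix a completion. Leaves other than $\sigma$ have no children. We use the following property repeatedly.
\begin{itemize}
\item[($*$)] If an arc leaves the gadget of a clause $c$, then its head is a foot of $c$, and $\tau_c$ precedes this foot.
\end{itemize}
Indeed, $\tau_c$ precedes $y_1$ and $y_3$, and if $(y_2,f_2)$ is an arc, then $y_1$ or $y_3$ is a parent of $y_2$.

Let $V_i$ be the set of vertices of $K_i,\ldots,K_n$, with $V_{n+1}=\emptyset$. The first vertex of $V_i$ has a parent outside $V_i$. If a foot belongs to $V_i$, then so does the tap of its clause. By ($*$), the parent is therefore not in a clause gadget. Hence the first vertex of $V_i$ is $a_i$, and $(b_{i-1},a_i)$ is an arc.

It follows that each $b_i$ with $i\geq 1$ precedes all of $V_{i+1}$ and has a parent on $K_i$. Let $(a_i=v_0,v_1,\ldots,v_m,b_i)$ be a route such that $(v_m,b_i)$ is an arc. For $1\le p\le m$, let $v$ be the first vertex of $A=\{v_p,\ldots,v_m\}$. Then $v$ precedes $b_i$ and $V_{i+1}$, and it has a parent outside $A$. If $v$ is a foot, then the tap of its clause lies in $A\cup V_{i+1}$. By ($*$), the parent is again not in a clause gadget. Thus $v=v_p$, and $(v_{p-1},v_p)$ is an arc. So the whole route is directed from $a_i$ to $b_i$.

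We have found a spine $S$ that is a directed path. Assume that its truth assignment falsifies a clause $c$. Then the three feet and the tap of $c$ lie on $S$, so the feet precede the tap. By ($*$), no arc leaves the gadget of $c$. The last vertex of this gadget therefore has no child, a contradiction.
\end{proof}

\section{A criterion for hardness}\label{s:criterion}

We next show how to turn a skeleton into an instance of \textsc{$\C$-Orientation}.

\paragraph{Links.} A \emph{link} is a connected graph with all degrees 1 or 3 and two distinguished degree-1 vertices $s$ and $t$, its \emph{terminals}, that can be drawn in the plane with both terminals on the outer face. Its other vertices form its \emph{interior}. To \emph{insert} a link between two vertices means to identify them with its terminals. Replacing an edge by a link in this way preserves planarity.

A rooted network \emph{contains} a link with non-empty interior if the interior vertices occur as non-root vertices of the network and the arcs incident with them are exactly the edges of the link. An edge at a terminal is then an \emph{input} if it is directed into the interior and an \emph{output} otherwise. There is always an input, because the first interior vertex has a parent. If there is only one, then every interior vertex is reached from the root through it. In this case a directed path runs through the link from one terminal to the other, and we say that the link is \emph{traversed} in that direction.

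A \emph{wire} is a link $W$ with non-empty interior that has an automorphism exchanging $s$ and $t$, together with a \emph{standard orientation}. This is an acyclic orientation in which $s$ is the only vertex without a parent and every degree-3 vertex has a child. The neighbors of $s$ and $t$ are the \emph{entry} and the \emph{exit} of $W$. The entry has in-degree 1, and every directed path from $s$ into the interior passes through it.

\paragraph{Valves.} A \emph{valve type} is one of the pairs $(k,j)\in\{(3,1),(4,1),(3,2)\}$. The \emph{valve} of this type is the following link. Its \emph{valve cycle} $Z$ is $(z_1,z_2,z_3)$ if $k=3$. If $k=4$, then $Z$ is $(z_1,z_2,z_4,z_3)$, and $z_4$ has a pendant leaf. A further vertex $r$ is adjacent to $z_2$ and $z_3$. If $j=1$, then $s$ is adjacent to $z_1$ and $t$ to $r$. If $j=2$, then $s$ is adjacent to $r$ and $t$ to $z_1$. The standard orientations are
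\begin{align*}
(3,1):\quad & (s,z_1),\ (z_1,z_2),\ (z_1,z_3),\ (z_2,z_3),\ (z_2,r),\ (z_3,r),\ (r,t);\\
(4,1):\quad & (s,z_1),\ (z_1,z_2),\ (z_1,z_3),\ (z_2,z_4),\ (z_3,z_4),\ (z_2,r),\ (z_3,r),\ (r,t);\\
(3,2):\quad & (s,r),\ (r,z_2),\ (r,z_3),\ (z_3,z_2),\ (z_2,z_1),\ (z_3,z_1),\ (z_1,t),
\end{align*}
with the pendant edge at $z_4$ directed towards its leaf. The reticulation gadget of~\cite{ijlz} has the shape of a valve with a triangle.

\paragraph{The construction.} Fix a wire $W$ and a valve type. Given a skeleton $M$, we apply the following steps.
\begin{enumerate}
\item Replace every arc $(s,t)$ of $M$ by a valve with terminals $s$ and $t$.
\item Take two copies of the resulting graph and identify their copies of $\sigma$ to a vertex $\rho$. Call this graph the \emph{frame}. Its edges that do not lie on a valve cycle are \emph{long}.
\item Replace every long edge by a copy of $W$, and suppress $\rho$.
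\end{enumerate}
The result is a planar unrooted network $U_M$ whose size is linear in that of $M$.

A completion of $M$, used in both copies and combined with the standard orientation of each valve, turns the frame into a rooted network with root $\rho$. Now replace each long arc $(g,h)$ by $W$ in its standard orientation, with $s=g$ and $t=h$. As $W$ is symmetric, this gives an orientation of $U_M$. We say that a rooted network obtained in this way from some skeleton and some completion is \emph{assembled} from $W$ and $(k,j)$.

\begin{proposition}\label{p:criterion}
Let $\C$ be a class of rooted networks. Suppose that there are a wire $W$ and a valve type $(k,j)$ with the following properties.
\begin{enumerate}[{\rm (C1)}]
\item In every network in $\C$, each $k$-cycle that avoids the root has exactly $j$ reticulations.
\item No network in $\C$ contains a copy of $W$ with two inputs.
\item Every network assembled from $W$ and $(k,j)$ belongs to $\C$.
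\end{enumerate}
Then \textsc{$\C$-Orientation} is NP-hard on planar networks.
\end{proposition}

\begin{proof}
By Theorem~\ref{t:skeleton}, it suffices to show that $M$ has a completion if and only if $U_M$ has an orientation in $\C$. One direction is (C3).

For the other, let $N\in\C$ be an orientation of $U_M$. The edge $e_0$ that arose from suppressing $\rho$ is a cut-edge between two halves of $U_M$. Choose a half that does not contain the edge subdivided by the root. Since all its vertices are reachable from the root, the arc that corresponds to $e_0$ is directed into this half. We regard the tail of this arc as $\sigma$ and discard the rest of $N$.

By (C2), every copy of $W$ in the chosen half is traversed. Replace each copy by an arc in the direction of traversal. This changes no in-degree or out-degree of a remaining vertex. It creates no directed cycle, because each new arc stands for a directed path of $N$.

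Now consider a valve with cycle $Z$. By (C1) and Lemma~\ref{l:cycles}(i), exactly $j$ arcs enter $Z$. First, let $j=1$. Every vertex of $Z$ is reachable within $Z$ from the head of the single entering arc, and this arc does not come from a leaf. If it is $(r,z_2)$, then $(z_3,r)$ is an arc, and we obtain a directed cycle. By symmetry, it is not $(r,z_3)$ either. So it is $(s,z_1)$. Then $z_2$ and $z_3$ are parents of $r$, and $(r,t)$ is an arc.

Second, let $j=2$. Exactly one arc leaves $Z$, and its tail is reachable within $Z$ from every vertex of $Z$. If this arc is $(z_2,r)$, then $(r,z_3)$ is an arc, and we obtain a directed cycle. By symmetry, it is not $(z_3,r)$ either. So it is $(z_1,t)$. Then $z_2$ and $z_3$ are children of $r$, and $(s,r)$ is an arc.

In both cases, the valve is traversed from $s$ to $t$. Replacing each valve by the arc $(s,t)$ again preserves acyclicity and all remaining degrees. The result is a completion of $M$.
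\end{proof}

\section{Hardness for specific classes}\label{s:classes}

In this section, we apply Proposition~\ref{p:criterion} to obtain our main hardness result.

\begin{theorem}\label{t:main}
\textsc{$\C$-Orientation} is NP-hard on planar networks if $\C$ satisfies one of the following conditions.
\begin{enumerate}[{\rm (a)}]
\item $\C$ contains all networks that are both reticulation-visible and nearly stable, and in every network in $\C$ each triangle that avoids the root has exactly one reticulation.
\item $\C$ contains all valid networks and only stack-free networks.
\item $\C$ contains all genetically stable networks and only tree-sibling networks.
\item $\C$ contains all temporal tree-child networks and only tree-child networks.
\item $\C$ is the class of temporal tree-sibling networks.
\item $\C$ is the class of temporal networks.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:main}
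\textsc{$\C$-Orientation} is NP-complete on planar networks if $\C$ is the class of reticulation-visible, stack-free, nearly stable, valid, genetically stable, tree-sibling, normal, tree-child, temporal tree-child, temporal tree-sibling, or temporal networks.
\end{corollary}

\begin{proof}
All these problems are in NP. By Lemmas~\ref{l:classes} and~\ref{l:cycles}(ii), the first three classes satisfy (a). By Lemma~\ref{l:classes}, the next six satisfy (b), (c), or (d). The last two are (e) and (f).
\end{proof}

We describe the wires in Section~\ref{s:wires}. We then treat cases (a)--(c) in Section~\ref{s:nontemporal} and cases (d)--(f) in Section~\ref{s:temporal}.

\subsection{The wires}\label{s:wires}

Let $\eps$ be the link that consists of one edge. Let $\lambda$ be the path $(s,w,t)$ with a leaf attached to $w$. We call $w$ the \emph{vertex of} $\lambda$. For links $A$ and $B$, the link $AB$ is obtained by identifying the terminal $t$ of $A$ with the terminal $s$ of $B$ and suppressing that vertex. The link $[A,B]$ has two new vertices $u$ and $v$, the edges $\{s,u\}$ and $\{v,t\}$, and both $A$ and $B$ inserted between $u$ and $v$. For example, the connection gadget of~\cite{dl24,ijlz} is $[\eps,\lambda\lambda]$. We write
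\[
\Tri=[\eps,\lambda]\qquad\text{and}\qquad\Sq=[\lambda,\lambda].
\]
In the standard orientation of $\Tri$, the pair $(u,v)$ is an arc, and the vertex of $\lambda$ is a reticulation with parents $u$ and $v$. In that of $\Sq$, both copies of $\lambda$ are traversed from $u$ to $v$.

We use the following wires and valve types. The wire $P$ is defined in Lemma~\ref{l:f}. The other five are symmetric and planar by construction.
\begin{center}
\begin{tabular}{lcccccc}
\toprule
Case & (a) & (b) & (c) & (d) & (e) & (f)\\
\midrule
Wire & $\Tri$ & $[\Tri,\lambda]$ & $[\eps,\lambda\Tri\lambda]$ & $\lambda\Sq\lambda$ & $\lambda[\eps,\lambda\Sq\lambda]\lambda$ & $P$\\
Valve type & $(3,1)$ & $(3,1)$ & $(3,1)$ & $(4,1)$ & $(4,1)$ & $(3,2)$\\
\bottomrule
\end{tabular}
\end{center}
In case (a), property (C1) holds by assumption. In the other cases, it holds by Lemma~\ref{l:cycles}. It remains to specify standard orientations and to verify (C2) and (C3). Whenever we say that a copy of $\Tri$ or $\Sq$ is traversed in a standard orientation, that copy receives its own standard orientation.

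\begin{lemma}\label{l:weak}
Suppose that a rooted network contains a copy of $\Tri$ or $\Sq$ whose cycle has exactly one reticulation. Then this copy is traversed, and its output is weak.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:cycles}(i), there is exactly one input. Say that it enters $u$. Then $u$ precedes all other interior vertices. A child of $v$ in the interior is the vertex of a copy of $\lambda$ and is adjacent to $u$. It is thus also a child of $u$, and hence a reticulation.
\end{proof}

\subsection{Reticulation-visible, valid, and tree-sibling networks}\label{s:nontemporal}

We first note two facts about networks assembled from a wire that has a leaf in its interior and from valve type $(3,1)$. The tail of a long arc is visible, because all paths to the leaves of the corresponding wire pass through it. Moreover, a non-leaf frame vertex that is not the tail of a long arc is the vertex $z_1$ of a valve, and hence the only parent of the visible vertex $z_2$. Therefore,
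\begin{itemize}
\item[($\dagger$)] every frame vertex is visible, and the child of every reticulation of the frame is the entry of a wire.
\end{itemize}

\begin{lemma}\label{l:a}
In case (a), the wire $\Tri$ satisfies (C2) and (C3).
\end{lemma}

\begin{proof}
Property (C2) follows from Lemma~\ref{l:weak}. In each copy of $\Tri$ in an assembled network, the entry and the reticulation are visible through the leaf of that copy. By ($\dagger$), only exits can fail to be visible. An exit is a tree vertex whose parent is an entry. So the network is reticulation-visible and nearly stable.
\end{proof}

\begin{lemma}\label{l:b}
In case (b), the wire $W=[\Tri,\lambda]$ has a standard orientation for which (C2) and (C3) hold.
\end{lemma}

\begin{proof}
Let $u$ and $v$ be the neighbors of $s$ and $t$, and let $x$ be the vertex of the copy of $\lambda$ that joins them. Assume that $W$ has two inputs in a stack-free network. By Lemma~\ref{l:weak}, the copy of $\Tri$ is traversed, say from $u$ to $v$. Then $v$ is a reticulation with child $x$. By acyclicity, $(u,x)$ is an arc. So $x$ is a reticulation too, a contradiction. This proves (C2).

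In the standard orientation, $\Tri$ is traversed from $u$ to $v$, and $x$ is a reticulation with parents $u$ and $v$. Every reticulation inside a wire has a leaf as its child. Together with ($\dagger$), this shows that an assembled network is stack-free.

The triangles of an assembled network are the valve cycles and the cycles of the copies of $\Tri$, and they are pairwise disjoint. Every arc that enters or leaves a triangle is a tree arc. Let $e$ be a reticulation arc. Deleting $e$ and suppressing its ends creates parallel arcs only if an end of $e$ lies on a triangle that avoids $e$, or if $e$ is a chord of a $4$-cycle. The first is impossible, because $e$ would enter or leave that triangle. The second is impossible, because $e$ would lie on two triangles. So the network is valid.
\end{proof}

\begin{lemma}\label{l:c}
In case (c), the wire $W=[\eps,\lambda\Tri\lambda]$ has a standard orientation for which (C2) and (C3) hold.
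\end{lemma}

\begin{proof}
Let $u$ and $v$ be the neighbors of $s$ and $t$. Let $x$ and $y$ be the vertices of the outer copies of $\lambda$ in $K=\lambda\Tri\lambda$, where $x$ is adjacent to $u$ and $y$ to $v$.

Assume that $W$ has two inputs in a tree-sibling network. By symmetry, we may assume that $(u,v)$ is an arc. Then $v$ is a reticulation with child $y$. By acyclicity, $K$ is not traversed from $v$ to $u$, so $(u,x)$ is an arc. Both $(u,x)$ and $(v,y)$ are weak. By Lemma~\ref{l:weak}, the copy of $\Tri$ has a weak output, whose head is $x$ or $y$. This head is a reticulation entered by two weak arcs, a contradiction. This proves (C2).

In the standard orientation, $(u,v)$, $(u,x)$, and $(v,y)$ are arcs, and $\Tri$ is traversed from $y$ to $x$. The reticulations of $W$ are $x$ and the reticulation of $\Tri$. Each has a leaf as its child. Their parents include the entry of $W$ and the entry of $\Tri$, respectively, and these entries are visible. By ($\dagger$), each reticulation of the frame is visible. It is either a vertex $z_3$, with visible parent $z_1$, or a child of the exit $v$ of a wire. Such an exit is visible, since it is the only parent of $y$, and $y$ is the parent of a leaf. So every assembled network is genetically stable.
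\end{proof}

\subsection{Normal and temporal networks}\label{s:temporal}

For the remaining cases, we have to show that the assembled networks are temporal. The next lemma reduces this to a property of the wire.

\begin{lemma}\label{l:time}
Let $(k,j)$ be $(4,1)$ or $(3,2)$. Suppose that the interior of a wire $W$ has a labeling that satisfies the temporal condition on all arcs of the standard orientation between interior vertices. Then every network assembled from $W$ and $(k,j)$ is temporal.
\end{lemma}

\begin{proof}
Contracting the valve cycles of the oriented frame leaves an acyclic digraph. Number its vertices $2,4,6,\ldots$ in topological order, and give each frame vertex the number of its image. If $k=4$, add $1$ to the labels of all vertices $z_2$, $z_3$, and $z_4$. The resulting labeling $\theta$ satisfies the temporal condition on the valve cycles, and $\theta(g)<\theta(h)$ for every long arc $(g,h)$.

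To label the copy of $W$ that replaces $(g,h)$, apply an increasing affine map to the given labeling of $W$. Choose this map so that the exit receives the label $\theta(h)$ if $h$ is a reticulation, and a label strictly between $\theta(g)$ and $\theta(h)$ otherwise. If the slope is small enough, then the label of the entry exceeds $\theta(g)$. As the arc from $g$ to the entry is a tree arc, all conditions are met.
\end{proof}

When we specify such labelings below, each leaf receives any label larger than that of its parent.

\begin{lemma}\label{l:d}
In case (d), the wire $W=\lambda\Sq\lambda$ has a standard orientation for which (C2) and (C3) hold.
\end{lemma}

\begin{proof}
Let $w$ and $w'$ be the neighbors of $s$ and $t$. Assume that $W$ has two inputs in a tree-child network. By Lemma~\ref{l:weak}, the copy of $\Sq$ has a weak output. Its head is $w$ or $w'$, and this vertex also receives an input of $W$. So a weak arc enters a reticulation, a contradiction. This proves (C2).

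In the standard orientation, $\Sq$ is traversed from $w$ to $w'$. Label $w$ with 0, the entry of $\Sq$ with 1, the other three vertices of its cycle with 2, and $w'$ with 3. By Lemma~\ref{l:time}, every assembled network is temporal.

Each degree-3 vertex of $W$ has a child in the interior of $W$ that is a leaf or a tree vertex. Each non-leaf frame vertex is the parent of an entry, or is a vertex $z_1$ whose child $z_2$ is a tree vertex. So every assembled network is tree-child.
\end{proof}

\begin{lemma}\label{l:e}
In case (e), the wire $W=\lambda[\eps,\lambda\Sq\lambda]\lambda$ has a standard orientation for which (C2) and (C3) hold.
\end{lemma}

\begin{proof}
The wire consists of a path $(s,w,u,v,w',t)$ with leaves attached to $w$ and $w'$, and a copy of $K=\lambda\Sq\lambda$ inserted between $u$ and $v$. Let $x$ and $y$ be the neighbors of $u$ and $v$, respectively, in $K$.

Assume that $W$ has two inputs in a temporal tree-sibling network. By symmetry, we may assume that $(u,v)$ is an arc. By acyclicity, $K$ is not traversed from $v$ to $u$. If $K$ is traversed from $u$ to $v$, then $(u,x)$ is a tree arc and $v$ is a reticulation. This gives $\theta(u)<\theta(x)\le\theta(v)=\theta(u)$, which is impossible. So $(u,x)$ and $(v,y)$ are arcs.

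By Lemma~\ref{l:weak}, the copy of $\Sq$ is traversed. If it is traversed from $y$ to $x$, then $x$ is a reticulation and the input of $\Sq$ is a tree arc. This gives $\theta(u)\le\theta(y)<\theta(x)=\theta(u)$, which is impossible. Hence $y$ is a reticulation that receives the weak output of $\Sq$. If $w'$ is a child of $v$, then $w'$ is a reticulation, because it also receives an input of $W$. Thus $(v,y)$ is weak as well, a contradiction. This proves (C2).

In the standard orientation, the path $(s,w,u,v,w',t)$ is directed from $s$ to $t$, the pairs $(u,x)$ and $(v,y)$ are arcs, and $\Sq$ is traversed from $x$ to $y$. Label $w$, $u$, $x$, and the entry of $\Sq$ with $0$, $1$, $2$, and $3$. Label $v$, $y$, and the other three vertices of the cycle of $\Sq$ with 4, and label $w'$ with 5. By Lemma~\ref{l:time}, every assembled network is temporal.

The reticulation of $\Sq$ has a leaf as a sibling, and $y$ has the tree vertex $w'$ as a sibling. A reticulation of the frame is either a child of an exit $w'$, and then has a leaf as a sibling, or it is a vertex $z_4$, and then has an entry as a sibling. So every assembled network is tree-sibling.
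\end{proof}

\begin{lemma}\label{l:f}
In case (f), there is a wire $P$ that satisfies (C2) and (C3).
\end{lemma}

\begin{proof}
Let $P$ have interior vertices $p_1,\ldots,p_6$ and the standard orientation
\[
(s,p_1),\ (p_1,p_2),\ (p_1,p_3),\ (p_2,p_4),\ (p_3,p_4),\ (p_2,p_5),\ (p_4,p_5),\ (p_3,p_6),\ (p_5,p_6),\ (p_6,t).
\]
Drawing $p_4$ inside the cycle $(p_1,p_2,p_5,p_6,p_3)$ shows that $P$ is a link. Exchanging $s$ with $t$, $p_1$ with $p_6$, and $p_2$ with $p_5$ is an automorphism of the underlying graph.

The interior of $P$ has no leaf. In any rooted network that contains $P$, the last interior vertex therefore has a child outside the interior. So $P$ has an output, which proves (C2). The reticulations of the standard orientation are $p_4$, $p_5$, and $p_6$. Label $p_1$ with 0 and all other interior vertices with 1. Now (C3) follows from Lemma~\ref{l:time}.
\end{proof}

Theorem~\ref{t:main} follows from Proposition~\ref{p:criterion} and Lemmas~\ref{l:a}--\ref{l:c} and~\ref{l:d}--\ref{l:f}.

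\section{Galled orientations}\label{s:galled}

In this section, we solve the orientation problem for galled networks. A \emph{blob} is a maximal 2-edge-connected subgraph with more than one vertex. A \emph{gate} is a vertex that lies on a cycle and is incident with a cut-edge. This cut-edge is unique, as all degrees are at most 3. Thus an unrooted network $U$ is $1$-cuttable precisely if every cycle contains a gate.

For an edge $e$ of $U$, let $U_e$ be obtained by subdividing $e$ with a vertex $\rho$. The \emph{top} of a blob of $U_e$ is its unique vertex closest to $\rho$. It is either $\rho$ or a gate.

\begin{lemma}\label{l:galled}
The network $U$ has a galled orientation whose root subdivides $e$ if and only if every cycle of $U_e$ contains a gate that is not a top. In this case, such an orientation can be found in linear time.
\end{lemma}

\begin{proof}
Let $N$ be a galled orientation whose root subdivides $e$. We first recall why the arc leaving a reticulation is a cut-edge. For each reticulation $r$, choose a cycle $C_r$ on which $r$ is the only reticulation. Then $r$ is the last vertex of $C_r$. So $C_r$ uses the two arcs entering $r$ and no other arc incident with a reticulation. These cycles are therefore linearly independent over $\mathbb{F}_2$. Their number is $|E(N)|-|V(N)|+1$, so they span the cycle space. Hence no cycle uses an arc that leaves a reticulation.

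Every cycle contains a reticulation, and we have just seen that it is a gate whose cut-edge is directed away from it. As all cut-edges are directed away from $\rho$, this gate is not a top.

For the converse, let $B$ be a blob of $U_e$, and let $A$ be the set of its gates other than its top. By assumption, $B-A$ is a forest. Extend it to a spanning tree $T$ of $B$. Each edge of $B$ outside $T$ has an end in $A$. Choose one such end for each of these edges, and let $R$ be the set of chosen ends.

A vertex $r\in R$ has degree 2 in $B$, so it has degree 1 in $T$ and is incident with exactly one edge of $B$ outside $T$. Two vertices of $R$ are not joined by an edge of $T$, because $T$ has at least three vertices. They are not joined by an edge outside $T$ either, because only one end of that edge was chosen. Hence $R$ is independent, and $B-R=T-R$ is a tree that contains the top of $B$.

Direct this tree away from the top, and direct both edges of $B$ at each $r\in R$ towards $r$. Do this for every blob, and direct all cut-edges away from $\rho$. The result is acyclic. The chosen vertices have in-degree 2, and all other vertices except $\rho$ have in-degree 1. So we have an orientation of $U$. The two parents of $r\in R$ are joined by a path in $B-R$, which closes a cycle whose only reticulation is $r$. Thus the orientation is galled. All steps take linear time.
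\end{proof}

It remains to choose $e$. Call a gate $v$ \emph{critical} if it is the only gate on some cycle. For such a gate, let $H_v$ be the component that contains $v$ after the cut-edge at $v$ has been deleted.

\begin{theorem}\label{t:galled}
An unrooted network $U$ has a galled orientation if and only if $U$ is $1$-cuttable and some edge of $U$ belongs to $H_v$ for every critical gate $v$. In linear time, one can find a galled orientation or decide that there is none.
\end{theorem}

\begin{proof}
Each cycle lies in one blob, so a cycle with two or more gates always contains a gate that is not a top. A critical gate $v$ is not a top in $U_e$ precisely if $e$ is an edge of $H_v$. The characterization now follows from Lemma~\ref{l:galled}.

For the algorithm, compute the cut-edges and delete all gates. Then $U$ is $1$-cuttable if and only if a forest remains. A gate is critical if and only if its two neighbors in its blob are vertices of the same component of this forest. If there is no critical gate, any edge $e$ will do. If a cut-edge joins two critical gates $v$ and $v'$, then $H_v$ and $H_{v'}$ are disjoint, and we reject.

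Otherwise, direct the cut-edge of each critical gate away from that gate, and contract all other edges of $U$. This gives a directed tree. A suitable edge $e$ must have been contracted into a node from which all arcs point away. Such a node exists if and only if all in-degrees are at most 1. If it exists, it contains a critical gate and hence an edge of $U$, and any of its edges is suitable. We finish by applying Lemma~\ref{l:galled} to this edge.
\end{proof}

\section{Discussion}

We have determined the complexity of \textsc{$\C$-Orientation} for the four classes left open in~\cite{sz} and for several related classes. The following table summarizes the results. All hardness results hold for planar inputs.

\begin{center}
\begin{tabular}{lll}
\toprule
\textbf{Class} & \textbf{Complexity} & \textbf{Reference}\\
\midrule
Reticulation-visible, stack-free, nearly stable & NP-complete & Theorem~\ref{t:main}(a)\\
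Valid & NP-complete & Theorem~\ref{t:main}(b)\\
Tree-sibling, genetically stable & NP-complete & Theorem~\ref{t:main}(c)\\
Normal, tree-child, temporal tree-child & NP-complete & Theorem~\ref{t:main}(d)\\
Temporal tree-sibling & NP-complete & Theorem~\ref{t:main}(e)\\
Temporal & NP-complete & Theorem~\ref{t:main}(f)\\
Galled & Linear time & Theorem~\ref{t:galled}\\
\bottomrule
\end{tabular}
\end{center}

Galled networks have unbounded level, so a bound on the level is not needed for orientation to be tractable. Two questions arise from this work. First, Theorem~\ref{t:main} covers several intervals of classes, but it uses a different wire for each. Is it NP-hard to distinguish networks with a tree-child orientation from networks with no tree-based orientation? This would give hardness for all classes in between at once. Second, is there a natural class strictly between the galled and the reticulation-visible networks for which orientation is still solvable in polynomial time?

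\begin{thebibliography}{99}

\bibitem{baroni} M.~Baroni, C.~Semple, and M.~Steel. Hybrids in real time. \emph{Systematic Biology}, 55:46--56, 2006.

\bibitem{deberg} M.~de Berg and A.~Khosravi. Optimal binary space partitions for segments in the plane. \emph{International Journal of Computational Geometry \& Applications}, 22:187--205, 2012.

\bibitem{dempsey} J.~Dempsey, L.~van Iersel, M.~Jones, Y.~Murakami, and N.~Zeh. A wild sheep chase through an orchard. arXiv:2408.10769, 2024.

\bibitem{dl24} J.~D\"ocker and S.~Linz. On the existence of funneled orientations for classes of rooted phylogenetic networks. arXiv:2401.05611, 2024.

\bibitem{dl26} J.~D\"ocker and S.~Linz. Orientations without transitive arcs for cubic graphs and phylogenetic networks. arXiv:2608.28654, 2026.

\bibitem{gambette} P.~Gambette, A.~D.~M. Gunawan, A.~Labarre, S.~Vialette, and L.~Zhang. Solving the tree containment problem in linear time for nearly stable phylogenetic networks. \emph{Discrete Applied Mathematics}, 246:62--79, 2018.

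\bibitem{gravier} S.~Gravier, M.~Petiteau, and I.~Sivignon. Note about the complexity of the acyclic orientation with parity constraint problem. arXiv:2504.20935, 2025.

\bibitem{huber} K.~T. Huber, L.~van Iersel, R.~Janssen, M.~Jones, V.~Moulton, Y.~Murakami, and C.~Semple. Orienting undirected phylogenetic networks. \emph{Journal of Computer and System Sciences}, 140:103480, 2024.

\bibitem{huson} D.~H. Huson and T.~H. Kl\"opper. Beyond galled trees: decomposition and computation of galled networks. In \emph{Proceedings of RECOMB 2007}, pages 211--225, 2007.

\bibitem{ijlz} L.~van Iersel, M.~Jones, S.~Linz, and N.~Zeh. A class of unrooted phylogenetic networks inspired by the properties of rooted tree-child networks. arXiv:2603.07000, 2026.

\bibitem{janssen} R.~Janssen, M.~Jones, P.~L. Erd\H{o}s, L.~van Iersel, and C.~Scornavacca. Exploring the tiers of rooted phylogenetic network space using tail moves. \emph{Bulletin of Mathematical Biology}, 80:2177--2208, 2018.

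\bibitem{kong} S.~Kong, J.~C. Pons, L.~Kubatko, and K.~Wicke. Classes of explicit phylogenetic networks and their biological and mathematical significance. \emph{Journal of Mathematical Biology}, 84:47, 2022.

\bibitem{murakami} Y.~Murakami, L.~van Iersel, R.~Janssen, M.~Jones, and V.~Moulton. Reconstructing tree-child networks from reticulate-edge-deleted subnetworks. \emph{Bulletin of Mathematical Biology}, 81:3823--3863, 2019.

\bibitem{sz} J.~Schestag and N.~Zeh. Orienting unrooted binary networks faster: focus on the generator. arXiv:2606.31597, 2026.

\end{thebibliography}

\end{document}
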